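\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{probl*}{Problem}

\newcommand{\gd}{g_{\mathrm{ds}}}
\newcommand{\fh}{f_h}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sign}{\operatorname{sign}}

\title[Half fusion number and doubly slice genus]{The half fusion number of a knot is not bounded by its doubly slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The half fusion number of a knot $K$ is the smallest fusion number of a ribbon $2$-knot that has $K$ as a cross-section. Boden et al.\ asked how it is related to the doubly slice genus. We show that it has no upper bound in terms of that genus: for all $1\leq m\leq n$, some ribbon knot has doubly slice genus $m$ and half fusion number $n$. We also find knots of doubly slice genus one that are cross-sections only of $2$-knots whose groups have large rank.
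\end{abstract}

\maketitle

\section{Introduction}

Manifolds and embeddings in this paper are smooth and oriented. A knot $K$ \emph{divides} a closed connected surface $F\subset S^4$ if $F$ meets the equator $S^3$ transversally and exactly in $K$. The knots that divide an unknotted $2$-sphere are the \emph{doubly slice} knots of Fox~\cite{fox}. There are two ways to measure how far a knot is from having this property. One may keep the surface unknotted and allow it to have genus. The least genus needed is the \emph{doubly slice genus} $\gd(K)$ of Livingston and Meier~\cite{lm}.

Alternatively, one may keep the surface a sphere and allow it to be knotted. A $2$-knot is \emph{ribbon} if it arises from a trivial link of $k+1$ spheres by attaching $k$ three-dimensional $1$-handles, and the least such $k$ is its \emph{fusion number}. Boden, Elmacioglu, Guha, Karimi, Rushworth, Tang and Wang Peng Jun~\cite{boden} define the \emph{half fusion number} $\fh(K)$ as the least fusion number of a ribbon $2$-knot divided by $K$. It is finite whenever $K$ is a ribbon knot.

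Both invariants vanish precisely on doubly slice knots, and they obey the same bounds. Let $K$ be a ribbon knot, let $f(K)$ be the least number of bands in a ribbon disc for $K$, and let $\sigma_\omega(K)$ be its Levine--Tristram signature. For every $\omega\in S^1\setminus\{1\}$ we have
\[
\label{eq:bounds}
|\sigma_\omega(K)|\leq \gd(K)\leq f(K)
\qquad\text{and}\qquad
|\sigma_\omega(K)|\leq \fh(K)\leq f(K).
\tag{$\dagger$}
\]
On the left, the lower bound is due to Orson and Powell~\cite{op} and the upper bound to McDonald~\cite{mcd}; see also~\cite[Proposition~2]{bf}. The bounds on the right are proved in~\cite[Section~2.4]{boden}, where the following is asked.

\begin{probl*}
What is the relationship between $\gd(K)$ and $\fh(K)$?
\end{probl*}

The two invariants agree on the examples that are used in~\cite{boden} to separate them from $f(K)$, and we know of no earlier knot on which they are shown to differ. A ribbon $2$-knot of fusion number $k$ can be unknotted by $k$ further $1$-handles~\cite{miy}, which suggests that $\gd(K)\leq\fh(K)$. We show that all pairs of positive values allowed by this expected inequality occur. In particular, no function of $\gd$ bounds $\fh$ from above.

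\begin{thm}
\label{thm:main}
For all integers $1\leq m\leq n$, there is a ribbon knot $K$ with $\gd(K)=m$ and $\fh(K)=n$.
\end{thm}

To prove this we need a lower bound on $\fh$ that is not also a lower bound on $\gd$. We find one in the double branched cover $\Sigma(K)$. Call a character $\chi\colon H_1(\Sigma(K))\to U(1)$ \emph{forced} if it is non-trivial and vanishes on every subgroup of order $|H_1(\Sigma(K))|^{1/2}$. Write $\rho(K,\chi)$ for the signature defect of the pair $(\Sigma(K),\chi)$, which is recalled in Section~\ref{sec:background}.

\begin{restatable}{prop}{lowerbound}
\label{prop:lower}
Let $K$ divide a $2$-knot $S$, and let $\chi$ be a forced character of $\Sigma(K)$. If $\pi_1(S^4\setminus S)$ is generated by $k+1$ meridians, then $|\rho(K,\chi)|\leq k$. If it is generated by $r$ arbitrary elements, then $|\rho(K,\chi)|\leq 2r-1$. In particular, $|\rho(K,\chi)|\leq \fh(K)$.
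\end{restatable}

The main work is to increase this lower bound at no cost in doubly slice genus.

\begin{restatable}{prop}{raisesignature}
\label{prop:raise}
Let $K$ be a ribbon knot, and let $\chi$ be a non-trivial character of $\Sigma(K)$ whose order is not a prime power. Then there are a ribbon knot $K'$ and an isomorphism $H_1(\Sigma(K))\cong H_1(\Sigma(K'))$, taking $\chi$ to a character $\chi'$, such that
\begin{enumerate}
\item $\rho(K',\chi')=\rho(K,\chi)+1$;
\item $\gd(K')\leq\gd(K)$ and $\fh(K')\leq\fh(K)+1$;
\item $\sigma_\omega(K')=\sigma_\omega(K)$ for every root of unity $\omega\neq1$.
\end{enumerate}
\end{restatable}

Proposition~\ref{prop:lower} does not require $S$ to be ribbon, so together the two propositions constrain all $2$-knots through a given knot.

\begin{cor}
\label{cor:rank}
For every $N$ there is a ribbon knot $K$ with $\gd(K)=1$ such that the group of each $2$-knot divided by $K$ has rank at least $N$.
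\end{cor}

\begin{proof}
By Lemma~\ref{lem:base} below, there is a knot $K_0$ with $f(K_0)\leq 1$ that has a forced character of order $35$ and a non-zero signature at $e^{\pi i/3}$. Apply Proposition~\ref{prop:raise} repeatedly, starting from $K_0$. By~\eqref{eq:bounds}, all the resulting knots have doubly slice genus one. Their characters remain forced, and their signature defects tend to infinity. Proposition~\ref{prop:lower} now gives the claim.
\end{proof}

\begin{rem}
We do not decide whether $\gd(K)\leq\fh(K)$ holds for every knot. The difficulty, noted in~\cite[Section~2.4]{boden}, is that the unknotting $1$-handles may cross the equator. Proposition~\ref{prop:converse} shows that this can be avoided as soon as one half of the $2$-knot is homotopy ribbon. Thus a pair of finite values other than $(0,0)$ and those of Theorem~\ref{thm:main} could only come from a ribbon $2$-knot cut into two discs, neither of which is homotopy ribbon.
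\end{rem}

\begin{rem}
Signature defects of branched covers go back to Casson and Gordon~\cite{cg}. Gilmer and Livingston~\cite{gl} applied them to double sliceness, and Chen~\cite{chen} used them to bound $\gd$ from below. Proposition~\ref{prop:lower} is a dihedral counterpart of the signature bound on $\fh$ in~\eqref{eq:bounds}. Proposition~\ref{prop:raise} exploits the known fact that signature defects need not be homology cobordism invariants away from prime power orders; see~\cite{levine,cl}. The use of $1$-handles obtained by doubling bands to control $\gd$ follows~\cite{mcd,boden,bf}.
\end{rem}

\subsection*{Organisation of the paper}
Section~\ref{sec:background} treats ribbon moves and twisted signatures, and contains the proof of Proposition~\ref{prop:lower}. Proposition~\ref{prop:raise} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof}.

\section{Ribbon moves and signature defects}
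\label{sec:background}

\subsection{Ribbon moves}
\label{subsec:moves}

All $1$-handles attached to surfaces in $S^4$, and all bands attached to links in $S^3$, are compatible with orientations. We rely on the following fact, which holds for connected and disconnected surfaces alike; see~\cite{boyle} and~\cite[Proposition~5.1.6]{kamada}.
\begin{itemize}
\item[(H)] The result of attaching a $1$-handle to a closed surface $F\subset S^4$ depends, up to isotopy, only on the homotopy class of its core among arcs with endpoints on $F$ and interior in $S^4\setminus F$.
\end{itemize}

As a first application, we prove the partial converse to Theorem~\ref{thm:main}. A slice disc $D$ for $K$ is \emph{homotopy ribbon} if $\pi_1(S^3\setminus K)\to\pi_1(B^4\setminus D)$ is onto. Ribbon discs have this property.

\begin{prop}
\label{prop:converse}
Suppose that $K$ divides a ribbon $2$-knot $S=D_1\cup_K D_2$ of fusion number $k$, and that $D_1$ is homotopy ribbon. Then $\gd(K)\leq k$.
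\end{prop}

\begin{proof}
By~\cite{miy}, there are $k$ disjoint $1$-handles that turn $S$ into an unknotted surface of genus $k$. By van Kampen's theorem and the assumption on $D_1$, the map $\pi_1(B^4\setminus D_2)\to\pi_1(S^4\setminus S)$ is onto. Hence each core is homotopic to an arc in the open hemisphere containing $D_2$. By general position, the homotopy misses the other cores. Moving the handles one at a time using~(H), we obtain an unknotted surface of genus $k$ that meets the equator only in $K$.
\end{proof}

Let $K$ be a knot with group $\pi$, and let $O$ be an unknot split from $K$. Fix an arc $a$ from $K$ to $O$ that crosses a splitting sphere once, and use the crossing point as the basepoint. Then
\[
\pi_1\bigl(S^3\setminus(K\sqcup O)\bigr)=\pi*\langle x\rangle,
\]
where $x$ is the meridian of $O$ at one end of $a$. Let $\mu\in\pi$ be the meridian of $K$ at the other end. Given $w\in\pi*\langle x\rangle$, insert a loop representing $w$ into $a$ at the basepoint, and perturb the result to an embedded arc. Let $b$ be a band from $K$ to $O$ with this arc as its core.

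\begin{defn}
The knot $K'$ obtained from $K\sqcup O$ by surgery along $b$ is said to arise from $K$ by a \emph{ribbon move along $w$}. We call $w$ \emph{inert} if it lies in the kernel of the map $\pi*\langle x\rangle\to\langle\mu\rangle*\langle x\rangle$ that abelianises the first factor.
\end{defn}

The element $w$ does not determine $K'$. For instance, we may add full twists to $b$, and this freedom will be important later. The birth of $O$ followed by the saddle along $b$ is a concordance $C\subset S^3\times[0,1]$ from $K$ to $K'$. We write $\Sigma_d(K)$ and $V_d$ for the $d$-fold cyclic covers of $S^3$ and $S^3\times[0,1]$ branched along $K$ and $C$, respectively.

\begin{lemma}
\label{lem:moves}
Let $K'$ arise from $K$ by a ribbon move along $w$.
\begin{enumerate}
\item If $K$ is ribbon, then so is $K'$, and $\fh(K')\leq\fh(K)+1$.
\item If $w$ is inert, then $\gd(K')\leq\gd(K)$.
\item If $w$ is inert, then $H_*(V_d,\Sigma_d(K))=0$ for all $d\geq2$, and $\sigma_\omega(K')=\sigma_\omega(K)$ for every root of unity $\omega\neq1$.
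\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $K$ divides a surface $F$. Cut $S^4$ along the equator and insert $C$ followed by its reflection. This produces a surface $F'$ that is divided by $K'$. The birth disc and its reflection form an unknotted sphere $S_0$ in a ball disjoint from $F$. The two saddles form a $1$-handle $b\times[-\varepsilon,\varepsilon]$. So $F'$ is obtained from $F\sqcup S_0$ by attaching a single $1$-handle. Its core is the core of $b$, and differs from $a$ by the image of $w$ in
\[
\pi_1\bigl(S^4\setminus(F\sqcup S_0)\bigr)=\pi_1(S^4\setminus F)*\langle x\rangle.
\]

For~(1), the union of $C$ with a ribbon disc for $K$ is a ribbon disc for $K'$. Now let $F$ be a ribbon $2$-knot of fusion number $k=\fh(K)$. After an ambient isotopy, $F$ consists of a trivial link of $k+1$ spheres together with $k$ handles. We may move the ball containing $S_0$ away from these handles and from $3$-balls bounded by the spheres. The group of $F\sqcup S_0$ is generated by meridians of the $k+2$ spheres, represented by loops that miss the $k$ handles. Hence the core of the new handle is homotopic to an arc that misses them as well. By~(H), $F'$ is a ribbon $2$-knot of fusion number at most $k+1$.

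For~(2), let $F$ be unknotted of genus $\gd(K)$. Then $\pi_1(S^4\setminus F)=\langle\mu\rangle$, so the image of the inert element $w$ is trivial. The core of the new handle is therefore homotopic to $a$. By~(H), $F'$ is isotopic to $F\#S_0=F$.

For~(3), the exterior $E_C$ of $C$ is obtained from the exterior $E_K$ of $K$, up to homotopy, by adding a $1$-cell $x$ and a $2$-cell along $\mu^{-1}wxw^{-1}$. Over $\Z[t^{\pm1}]$, the only boundary map in the chain complex of $(E_C,E_K)$ is the abelianised Fox derivative of this word with respect to $x$. This derivative depends only on the image of the word in $\langle\mu\rangle*\langle x\rangle$. The image is $\mu^{-1}x$, so the derivative is a unit. Hence the relative homology vanishes in every cyclic cover. Gluing the branch loci back in does not change it, so $H_*(V_d,\Sigma_d(K))=0$.

It follows that the intersection form of $V_d$ vanishes. For $\omega^d=1$, the number $\sigma_\omega(K)$ is the signature of the $\omega$-eigenspace of the $d$-fold cyclic cover of $B^4$ branched along any connected surface bounded by $K$~\cite{viro}. Extending such a surface by $C$ and applying Novikov additivity gives $\sigma_\omega(K')=\sigma_\omega(K)$.
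\end{proof}

\subsection{Signature defects}
\label{subsec:defects}

A character $\chi\colon H_1(X)\to U(1)$ defines a rank one local system on a space $X$. We write $H_i(X;\chi)$ for the corresponding homology groups and $b_i(X;\chi)$ for their dimensions. If $W$ is a compact $4$-manifold, then $H_2(W;\chi)$ carries a Hermitian intersection form, whose signature we denote by $\sign(W;\chi)$. Classes that come from $\partial W$ lie in the radical of this form.

By~\cite[Theorem~2.4]{aps}, there is a real-valued invariant $\rho(Y,\chi)$ of closed $3$-manifolds with a character that has the following properties. It is additive under disjoint union, it changes sign with the orientation of $Y$, and, with a suitable sign convention,
\begin{equation}
\label{eq:aps}
\sign(W;\chi)-\sign(W)=\rho(\partial W,\chi|_{\partial W})
\end{equation}
for every compact $4$-manifold $W$ with a character $\chi$. We set $\rho(K,\chi)=\rho(\Sigma(K),\chi)$.

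\lowerbound*

\begin{proof}
Put $Y=\Sigma(K)$ and $\rho=\rho(K,\chi)$. The double cover of $S^4$ branched along $S$ splits as $Z=W_1\cup_Y W_2$, where $\partial W_1=Y=-\partial W_2$ and each $W_i$ is the double cover of $B^4$ branched along a slice disc. By~\cite[Lemmas~2 and~3]{cg}, each $W_i$ is a rational homology ball, and the kernel of $H_1(Y)\to H_1(W_i)$ has order $|H_1(Y)|^{1/2}$. Since $\chi$ is forced, it vanishes on both kernels. Since $U(1)$ is divisible, $\chi$ extends over $H_1(W_1)$ and over $H_1(W_2)$. By the Mayer--Vietoris sequence, the two extensions combine to a non-trivial character of $H_1(Z)$, which we again call $\chi$.

By~\eqref{eq:aps}, we have $\sign(W_1;\chi)=\rho$ and $\sign(W_2;\chi)=-\rho$. The inclusions $W_i\subset Z$ preserve intersection forms. Therefore $H_2(Z;\chi)$ contains a positive definite subspace and a negative definite subspace, each of dimension $|\rho|$, and so $b_2(Z;\chi)\geq2|\rho|$.

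The Euler characteristic of $Z$ is $2$. As $\chi$ is non-trivial, $b_0(Z;\chi)=b_4(Z;\chi)=0$, and Poincar\'e duality gives $b_3(Z;\chi)=b_1(Z;\chi)$. Thus $2=b_2(Z;\chi)-2b_1(Z;\chi)$, whence
\[
b_1(Z;\chi)\geq|\rho|-1.
\]
Suppose that $\pi_1(Z)$ is generated by $s$ elements. Then the space of twisted $1$-cocycles has dimension at most $s$, and the space of coboundaries has dimension one. Hence $b_1(Z;\chi)\leq s-1$, and we conclude that $|\rho|\leq s$.

The group $\pi_1(Z)$ is the index two subgroup of the quotient of $\pi_1(S^4\setminus S)$ by the squares of the meridians. If $\pi_1(S^4\setminus S)$ is generated by meridians $m_0,\dots,m_k$, then $\pi_1(Z)$ is generated by $m_0m_1,\dots,m_0m_k$, so we may take $s=k$. If it is generated by $r$ arbitrary elements, then Schreier's formula allows us to take $s=2r-1$. Finally, the group of a ribbon $2$-knot of fusion number $k$ is generated by $k+1$ meridians.
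\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We start with the construction that raises the signature defect.

\raisesignature*

The knot $K'$ will come from a ribbon move along an inert element. By Lemma~\ref{lem:moves}, neither an unknotted surface nor ordinary homology can detect such a move. We choose the move so that it nevertheless creates one new class in the second homology twisted by $\chi$. The sign of the self-intersection of this class can then be set by twisting the band.

Keep the notation of Subsection~\ref{subsec:moves}, and put $Y=\Sigma(K)$ and $Y_0=\Sigma(K\sqcup O)=Y\#(S^1\times S^2)$. The preimage of $a$ in $Y_0$ is a circle $z$, and $\pi_1(Y_0)=\pi_1(Y)*\langle z\rangle$. We extend $\chi$ to $Y_0$ by setting $\chi(z)=1$. Note that every loop in $\ker\chi$ defines a class in $H_1(Y_0;\chi)$. The next lemma, which we prove last, supplies the move.

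\begin{lemma}
\label{lem:word}
Suppose that $\chi$ is non-trivial and that its order is not a prime power. Then there is an inert element $w$ such that the preimage $\gamma\subset Y_0$ of the core of the corresponding band satisfies $\chi(\gamma)=1$ and $[\gamma]=0\in H_1(Y_0;\chi)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:raise}]
Take $w$ as in Lemma~\ref{lem:word}, let $b$ be a corresponding band, and let $K'$ be the result of the ribbon move. By Lemma~\ref{lem:moves}, the knot $K'$ is ribbon and satisfies~(2) and~(3), however $b$ is twisted. By the same lemma and duality, $V=V_2$ is an integral homology cobordism from $Y$ to $Y'=\Sigma(K')$. This gives isomorphisms $H_1(Y)\cong H_1(V)\cong H_1(Y')$, which define $\chi'$. It also shows that $\sign(V)=0$. In view of~\eqref{eq:aps}, it suffices to choose the twisting of $b$ so that $\sign(V;\chi)=1$.

We use the usual handle decomposition of a double branched cover; see~\cite[Section~6.3]{gs}. The birth of $O$ adds a $1$-handle to $Y\times[0,1]$, giving a cobordism $U$ from $Y$ to $Y_0$. The saddle adds a $2$-handle along $\gamma$, framed by the annulus that covers $b$. Since $\chi(\gamma)=1$, our extension of $\chi$ to $Y_0$ is the restriction of the unique extension of $\chi$ to $V$.

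We have $H_2(V,U;\chi)\cong\C$, generated by the core of the $2$-handle. The connecting map sends this generator to $[\gamma]=0$. Moreover, $U\simeq Y\vee S^1$, so $H_2(U;\chi)$ is the image of $H_2(Y;\chi)$ and maps into the radical of the intersection form of $V$. Choose a twisted $2$-chain $c$ in $Y_0$ with $\partial c=\gamma$, and let $h\in H_2(V;\chi)$ be the class formed from $c$ and the core. Then $H_2(V;\chi)$ is spanned by $h$ and the radical. Hence $\sign(V;\chi)$ is the sign of the real number $h\cdot h$.

Up to a fixed sign, $h\cdot h$ is the twisted intersection number in $Y_0$ of $c$ with the framing curve of $\gamma$. Changing the framing by one adds a meridian of $\gamma$ to that curve, and so changes $h\cdot h$ by one in the corresponding direction. A full twist in $b$ lifts to two full twists of the same handedness in the covering annulus. It leaves $w$, $U$, $\gamma$ and $c$ unchanged, and alters the framing by $\pm2$ according to its handedness. After sufficiently many twists in the appropriate direction, we have $h\cdot h>0$, as required.
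\end{proof}

Next, we need knots from which to start the induction.

\begin{lemma}
\label{lem:base}
Let $\omega=e^{\pi i/3}$. For every $m\geq1$, there is a ribbon knot $K_0$ with $f(K_0)\leq m$ and $\sigma_\omega(K_0)=m$ such that $\Sigma(K_0)$ has a forced character of order $35$.
\end{lemma}

\begin{proof}
Let $p$ be an odd multiple of $3$, and let $P_p$ be the pretzel knot $P(p,-p,2)$. Consider a crossing in its third column. The oriented resolution of this crossing is the two-component unlink $P(p,-p)$, so $P_p$ is ribbon with $f(P_p)\leq1$. Changing the crossing gives $P(p,-p,0)=T_{2,p}\#T_{2,-p}$. The group $H_1(\Sigma(P_p))$ is presented by the Goeritz matrix
\[
\begin{pmatrix}0&p\\ p&2-p\end{pmatrix}.
\]
Its entries have no common factor, so this group is $\Z/p^2$.

We claim that $\sigma_\omega(P_p)=\pm1$. Choose a connected Seifert surface for the unlink in this skein triple, and add a band to it to obtain Seifert surfaces for $T_{2,p}\#T_{2,-p}$ and for $P_p$. Let $M_0$, $M_1$ and $M_2$ be the respective Hermitian matrices $(1-\omega)A+(1-\overline\omega)A^T$, where $A$ denotes the Seifert matrix. Both $M_1$ and $M_2$ are obtained by bordering $M_0$ with the same column $v$ and its conjugate row. They differ only in the last diagonal entry, by $\pm|1-\omega|^2\neq0$.

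The matrix $M_0$ has signature zero and nullity one. Since $\omega$ is a root of $\Delta_{T_{2,p}}(t)=(t^p+1)/(t+1)$, the matrix $M_1$ has nullity at least two. If $v$ were not in the image of $M_0$, bordering would lower the nullity. So $v$ is in the image, and for $i=1,2$ the matrix $M_i$ is congruent to $M_0\oplus(s_i)$, where $s_2-s_1=\pm|1-\omega|^2$. The nullity of $M_1$ forces $s_1=0$. Hence $s_2\neq0$, which proves the claim. Replacing $P_p$ by its mirror image if necessary, we assume that $\sigma_\omega(P_p)=1$.

Let $K_0$ be the connected sum of $P_{105}$ and $m-1$ copies of $P_3$. Then $f(K_0)\leq m$ and $\sigma_\omega(K_0)=m$, and
\[
G:=H_1(\Sigma(K_0))\cong\Z/105^2\oplus(\Z/9)^{m-1}.
\]
The $5$-primary and $7$-primary parts of $G$ are $\Z/25$ and $\Z/49$. A subgroup of order $|G|^{1/2}$ meets them in their unique subgroups of order $5$ and $7$, and so it lies in $35G$. Thus $G$ has characters of order $35$, and all of them are forced.
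\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_0$ and a forced character $\chi_0$ of order $35$ be given by Lemma~\ref{lem:base}. Define $(K_j,\chi_j)$ for $j\geq1$ by applying Proposition~\ref{prop:raise} to $(K_{j-1},\chi_{j-1})$. Each $K_j$ is ribbon. Each $\chi_j$ is forced and has order $35$, because both properties are preserved by isomorphisms of groups. By~\eqref{eq:bounds}, for $\omega=e^{\pi i/3}$ we have
\[
m=\sigma_\omega(K_j)\leq\gd(K_j)\leq\gd(K_0)\leq f(K_0)\leq m,
\]
so $\gd(K_j)=m$ for all $j$.

By Proposition~\ref{prop:lower}, we have $\fh(K_j)\geq\rho(K_0,\chi_0)+j$, so the integers $\fh(K_j)$ tend to infinity. They start at $\fh(K_0)\leq f(K_0)\leq m\leq n$, and they increase by at most one at each step. Hence $\fh(K_j)=n$ for some $j$.
\end{proof}

We finish by constructing the inert element.

\begin{proof}[Proof of Lemma~\ref{lem:word}]
Let $\Pi$ be the quotient of $\pi*\langle x\rangle$ by the relations $\mu^2=x^2=1$. Then $\pi_1(Y_0)$ is the kernel of the map $\Pi\to\Z/2$ that sends every meridian to the generator. The preimage of an arc from $K$ to $O$ is represented by the product of the meridians at its two ends. Thus, in $\Pi$,
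\[
z=\mu x\qquad\text{and}\qquad\gamma=\mu\cdot wxw^{-1}.
\]
For $g\in\pi_1(Y_0)$, write $\overline g=\mu g\mu$. Then $\overline z=z^{-1}$. On $\pi_1(Y)$, the map $g\mapsto\overline g$ is induced by the covering involution. This involution acts on $H_1(Y)$ by $-1$, since its sum with the identity factors through $H_1(S^3)=0$. Hence $\chi(\overline g)=\chi(g)^{-1}$ for all $g\in\pi_1(Y_0)$.

Let $d$ be the order of $\chi$, and let $\zeta$ be a primitive $d$-th root of unity. The index two subgroup of $\pi$ is generated by $[\pi,\pi]$ and $\mu^2$, so $[\pi,\pi]$ maps onto $\pi_1(Y)$. We may therefore pick $\eta\in[\pi,\pi]$ with $\chi(\eta)=\zeta$. Since $d>1$ is not a prime power, the cyclotomic polynomial $\Phi_d$ has even degree $2\ell$, is palindromic, and satisfies $\Phi_d(1)=1$. Hence there are integers $a_1,\dots,a_\ell$ with
\[
t^{-\ell}\Phi_d(t)=1+\sum_{j=1}^{\ell}a_j\,(t^j+t^{-j}-2).
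\]
Lift $z$ to the element $\mu x^{-1}$ of $\pi*\langle x\rangle$, which we also call $z$, and set
\[
w=\prod_{j=1}^{\ell}\bigl(\eta^jz\eta^{-j}z^{-1}\bigr)^{-a_j}.
\]
Abelianising $\pi$ kills $\eta$, and with it every factor of $w$. So $w$ is inert. The image of $w$ in $\Pi$ lies in $\pi_1(Y_0)$, and
\[
\gamma=(\mu w\mu)(\mu x)w^{-1}=\overline w\,z\,w^{-1}.
\]
All three factors lie in $\ker\chi$, so $\chi(\gamma)=1$.

The map $\ker\chi\to H_1(Y_0;\chi)$, $g\mapsto[g]$, is a homomorphism, and it satisfies $[ugu^{-1}]=\chi(u)[g]$ for every $u\in\pi_1(Y_0)$. Using $\overline z=z^{-1}$ and $\chi(\overline\eta)=\zeta^{-1}$, we find
\[
[w]=-\sum_{j=1}^{\ell}a_j(\zeta^j-1)[z]
\qquad\text{and}\qquad
[\overline w]=\sum_{j=1}^{\ell}a_j(\zeta^{-j}-1)[z].
\]
Consequently,
\[
[\gamma]=[\overline w]+[z]-[w]
=\Bigl(1+\sum_{j=1}^{\ell}a_j(\zeta^j+\zeta^{-j}-2)\Bigr)[z]
=\zeta^{-\ell}\Phi_d(\zeta)\,[z]=0.\qedhere
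\]
\end{proof}

\end{document}
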